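\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tM}{\widetilde M}
\newcommand{\hF}{\widehat F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\T}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bw}{\mathbf w}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}

\title[Higher Order Invariants in 3-Manifolds]
{Higher Order Invariants of Immersions\\ of Surfaces into 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any closed surface, any 3-manifold and any Abelian coefficient group, we identify the finite order invariants of immersions with the invariant polynomial functions on an explicitly presented Abelian group. Unlike in $\R^3$, they need not be functions of order one invariants. For orientable surfaces in $S^3$, order three suffices and order two does not, except for the torus, where no finite order suffices.
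\end{abstract}

\maketitle

\section{Introduction}

Nowik classified the finite order invariants of stable immersions of a closed orientable surface into $\R^3$, in order one in [N3] and in all orders in [N4]. He found that each of them is a function of a universal order one invariant, and in [N6] he extended this to non-orientable surfaces. For other targets, [N1] studies one particular order one invariant, and [N7] classifies the order one invariants of null-homotopic immersions of an orientable surface into an orientable aspherical 3-manifold.

Here the classification is carried out in all orders, for every closed surface, every 3-manifold and every regular homotopy class (Theorem \ref{main}). The reduction to order one survives on the universal cover of the space of immersions, but may fail on the space itself. We give a criterion for when it holds (Theorem \ref{crit}), and for $S^3$ we find the exact order that replaces one (Theorem \ref{sphere}). In particular, for every $n$ there are two regularly homotopic tori in $S^3$ which agree on all invariants of order at most $n$ and yet are distinguished by a finite order invariant.

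Section \ref{bac} constructs a group $\U$ and an invariant $U$ with values in it. Its symbols and relations extend those of [N3] and [N7]. The results are stated in Section \ref{sta}. Section \ref{geo} shows that the symbols can be prescribed independently and determine an immersion up to an appropriate equivalence; this generalizes the AB equivalence theorems of [N3] and [N7]. The classification is proved in Section \ref{cla}, by an induction over immersions with designated singular points, a device taken from [N4]. Sections \ref{one} and \ref{sph} prove the other two theorems.

\section{Background}\label{bac}

Let $F$ be a closed connected surface, $M$ a connected 3-manifold without boundary, and $\A$ a component of the space $Imm(F,M)$ of smooth immersions. Orientability is assumed only where stated.

As in [N3], a \emph{CE} is a self intersection point of codimension one. In a suitable chart its $r$ sheets are $\{\varphi_j=0\}$, where
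\[
\begin{array}{llll}
E: & \varphi_{1,2}=x^2+y^2\pm z, \qquad & T: & \varphi_j=x^2+l_j(y,z)\quad (j=1,2,3),\\
H: & \varphi_{1,2}=x^2-y^2\pm z, & Q: & \varphi_j=l_j(x,y,z)\quad (j=1,\dots,4).
\end{array}
\]
The $l_j$ are linear forms whose only relation is $\sum l_j=0$. The sheets $\{\varphi_j=\lm\}$, for small $\lm>0$ or $\lm<0$, give the two resolutions of the CE, and a \emph{co-orientation} declares one of them positive. We use only co-orientations for which, in some such chart, $\lm>0$ is positive. There is one of these for $E$ and $T$, and there are two for $H$ and $Q$.

The co-orientation determines a side of each sheet, the one toward which $\varphi_j$ increases. Indeed, the relation among the $d\varphi_j(0)$ fixes these sides up to simultaneous reversal, and moving the sheets to these sides gives the positive resolution. Every permutation of the $\varphi_j$ is induced by a linear change of chart, which for $Q$ has the sign of the permutation as its determinant. For $r\le3$ the reflection $x\mapsto -x$ preserves each $\varphi_j$.

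An \emph{invariant} is a locally constant function $f$ from the stable immersions in $\A$ to an Abelian group $\G$. It has \emph{order at most $n$} if, for each immersion with exactly $n+1$ CEs and stable elsewhere, the alternating sum of $f$ over the $2^{n+1}$ resolutions is zero. These invariants form a group $V_n=V_n(\A;\G)$. The same definitions apply on a covering space of $\A$.

We use the following known facts.
\begin{enumerate}
\item[(A)] ([HK], [N3]) A generic path of immersions is stable except at finitely many times, when it crosses a single CE transversally. A generic 2-parameter family contains in addition finitely many immersions having either two CEs, or one point of type $EH$, $TT$, $ET$, $HT$, $TQ$ or $QQ$. These types are recalled in Lemma \ref{loc}.
\item[(B)] ([S], [H]) Restricting immersions to a union of disjoint discs is a Serre fibration. The differential is a weak homotopy equivalence from the immersions of a compact surface in a 3-manifold to the monomorphisms of tangent bundles, also relative to the boundary. An orientable $M$ is parallelizable, so in that case $Imm(F,M)$ is weakly equivalent to $Map(F,M)\times Imm(F,\R^3)$.
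\end{enumerate}

Let $\tA\to\A$ and $\tM\to M$ be the universal covers, with deck groups $\Gamma$ and $\pi$, and orient $\tM$. Fix $\xi_0\in\tA$ lying over a stable immersion $i_0$, and let $\hF\to F$ be the pullback of $\tM$ by $i_0$. By homotopy lifting, each $\xi\in\tA$ gives a proper $\pi$-equivariant immersion $\hat\xi:\hF\to\tM$.

A side of $\hat\xi$ at a point of $\hF$ amounts to a local orientation of $\hF$, so the sides form a double cover of $\hF$ independent of $\xi$. Let $\Sigma$ be its set of components, and write $-a$ for the component opposite to $a$. Let $L$ be the Abelian group generated by $\Sigma$ with the relations $a+(-a)=0$. It has a summand $\Z$ for each orientable component of $\hF$ and a summand $\Z/2$ for each non-orientable one.

Along a generic path $(\xi_s,y_s)$ in $\tA\times\tM$, the point $y_s$ crosses the surface $\hat\xi_s$ finitely many times. Give each crossing the class in $\Sigma$ of the side it enters. The sum of these classes in $L$ depends only on the ends of the path. Indeed, a generic loop bounds a generic disc, in which the solutions $(s,x)$ of $\hat\xi_s(x)=y_s$ form a compact 1-manifold whose arcs pair off crossings of opposite classes. Starting from a base point $(\xi_0,y_0)$, we obtain the \emph{degree} $d(\xi,y)$ for $y\notin\hat\xi(\hF)$. We regard it as an element of an affine space $D$ over $L$. The group $\Gamma\times\pi$ acts on $\Sigma$, and it acts affinely on $D$ so that
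\[
d(\gamma\xi,\delta y)=(\gamma,\delta)\,d(\xi,y).
\]

A \emph{configuration} is a numbered set of $r$ discs through $0\in\R^3$, stable away from $0$, each with a chosen side. Suppose that $\xi$ has this configuration at $p\in M$ in some chart, and lift the chart to $\tM$, with center $\hat p$. The \emph{label} is $(\ep;d;a_1,\dots,a_r)$, where:
\begin{itemize}
\item $\ep=\pm$ tells whether the lifted chart preserves orientation;
\item $a_j\in\Sigma$ is the class of the chosen side of the $j$th sheet;
\item $d\in D$ is the degree at $\hat p$ after each sheet is pushed slightly to its chosen side.
\end{itemize}
Write $\ba=(a_1,\dots,a_r)$ and $|\ba|=\sum a_j$. A co-oriented CE thus has a \emph{symbol} $E(d;\ba)$, $H(d;\ba)$, $T(d;\ba)$ or $Q^\ep(d;\ba)$. It is well defined up to permuting the $a_j$ and acting by $\pi$. Here an odd permutation, or an orientation reversing element of $\pi$, changes $\ep$. Let $W$ be the set of all such expressions modulo these identifications.

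\begin{dfn}
$\U$ is the Abelian group generated by $W$, with the following relations for all choices of the entries:
\begin{align*}
&H(d;\ba)=-H(d+|\ba|;-\ba),\qquad Q^\ep(d;\ba)=-Q^{-\ep}(d+|\ba|;-\ba),\tag{R0}\\
&E(d;\ba)=-H(d;\ba),\tag{R1}\\
&T(d;\ba)=T(d+|\ba|;-\ba),\tag{R2}\\
&T(d;\ba,b)-T(d+b;\ba,-b)=E(d;\ba)-E(d+b;\ba),\tag{R3}\\
&Q^\ep(d;\ba,b)-Q^{-\ep}(d+b;\ba,-b)=T(d;\ba)-T(d+b;\ba),\tag{R4}\\
&\textstyle\sum_{j\in\Z/5}\big(Q_j(d)-Q_j(d+a_j)\big)=0,\tag{R5}
\end{align*}
where $Q_j(d)=Q^\ep(d+a_{j+2}+a_{j+4};\,a_{j+1},-a_{j+2},a_{j+3},-a_{j+4})$.
\end{dfn}

The \emph{sum} of a generic path in $\tA$ is the sum of the symbols of the CEs it crosses, each signed by the direction of crossing. Reversing a co-orientation reverses all the chosen sides, so by (R0) the sum is well defined in $\U$.

\begin{lemma}\label{loc}
Each relation is read off a closed path near a single labeled configuration. A small loop around a point of any of the six types in (A) has sum zero in $\U$.
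\end{lemma}

\begin{proof}
For (R0), cross a CE and cross back, using the opposite co-orientation the second time.

$EH$ has sheets $\pm z+y^2+x^3+\lm_1x=\lm_2$. When $\lm_1>0$ there is no CE. When $\lm_1<0$, increasing $\lm_2$ crosses $E(d;\ba)$ and then $H(d;\ba)$, both positively. This gives (R1).

$TT$ has sheets $l_j(y,z)+x^3+\lm_1x=\lm_2$. When $\lm_1<0$, increasing $\lm_2$ crosses $T(d;\ba)$ positively and $T(d+|\ba|;-\ba)$ negatively. This gives (R2).

$ET$ and $TQ$ consist of an $E$ or $T$ point together with a transverse sheet. The loop creates the small 3-cell of $E(d;\ba)$ or $T(d;\ba)$, pushes it through that sheet to the side $b$, and cancels it. As it starts to pass through, a cell with data $(d+b;\ba,-b)$ is born. As it finishes, a cell with data $(d;\ba,b)$ dies. For $TQ$ these two simplices are mirror images. We get (R3) and (R4).

$HT$ has sheets $\pm z+(x-\lm_1)^2-y^2=\lm_2$ and $x=0$, and its CEs occur at $\lm_2=0$ and $\lm_2=\lm_1^2$. Increasing $\lm_2$ for the two signs of $\lm_1$ gives
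\[
H(d;\ba)-T(d+|\ba|;-\ba,b)=H(d+b;\ba)-T(d+|\ba|+b;-\ba,-b),
\]
which follows from (R0), (R1) and (R3).

$QQ$ consists of five sheets with normals in general position. Five such directions lie on a smooth conic. So after choosing sides and a numbering, we may deform the configuration, keeping general position, to the planes $n_j\cdot X=\lm_j$ with $n_j=(\cos\frac{2\pi j}5,\sin\frac{2\pi j}5,1)$. The vectors $n_{j+1},-n_{j+2},n_{j+3},-n_{j+4}$ have a linear relation with positive coefficients. Modulo translations the parameters form a plane, in which the sheets other than the $j$th are concurrent along a line. The two rays of this line have symbols $Q_j(d)$ and $Q_j(d+a_j)$, and a loop around the origin crosses them in opposite directions. The rotation of order five preserves the orientations of $\R^3$ and of the parameter plane, so neither $\ep$ nor the direction of crossing depends on $j$. This gives (R5).
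\end{proof}

Since $\tA$ is simply connected, (A) and Lemma \ref{loc} show that every generic loop in $\tA$ has sum zero. For stable $\xi\in\tA$, let $U(\xi)\in\U$ be the sum of a generic path from $\xi_0$ to $\xi$. Each $\gamma\in\Gamma$ permutes $W$ and so induces an automorphism $\gamma_*$ of $\U$. Put $c(\gamma)=U(\gamma\xi_0)$. Then
\[
\gamma\cdot x=\gamma_*x+c(\gamma)
\]
is an affine action of $\Gamma$ on $\U$, and $U(\gamma\xi)=\gamma\cdot U(\xi)$.

When $F$ and $M$ are oriented, each sheet has a preferred side. Then $\Sigma=\pm\Omega$ and $L=\Z[\Omega]$, where $\Omega$ is the set of components of $\hF$. For $M=\R^3$ we have $\Sigma=\{+,-\}$ and $D=\Z$, and $\U$ is the group $\G_U$ of [N3]. The main result of [N3], in the basis used in [N5], is:
\begin{enumerate}
\item[(C)] For oriented $F$ in $\R^3$, $c=0$. The group $\U$ is the direct sum of the free Abelian group on the $E(d;+,+)$ and $T(d;+,+,-)$, $d\in\Z$, and a group $\T\cong(\Z/2)^2$. The latter is generated by $E(d;+,-)$ and $Q(d;+,+,-,-)$, which do not depend on $d$.
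\end{enumerate}

\section{Statement of Classification}\label{sta}

For $P:\U\to\G$ and $v\in\U$ let $\Delta_vP(x)=P(x+v)-P(x)$. We call $P$ a \emph{polynomial of degree at most $n$} if $\Delta_{v_0}\cdots\Delta_{v_n}P=0$ for all $v_j\in\U$. It is enough to check this for $v_j\in W$. These functions form a group $\Pol_n$, and we put $\Pol_{-1}=0$. Let $\Pol_n^\Gamma$ be the subgroup of those invariant under the affine action of $\Gamma$.

\begin{thm}\label{main}
For every closed connected surface $F$, 3-manifold $M$, regular homotopy class $\A$, Abelian group $\G$ and $n\ge0$, the map $P\mapsto P\circ U$ is an isomorphism
\[
\Pol_n^\Gamma\longrightarrow V_n(\A;\G).
\]
\end{thm}

For oriented $F$ in $\R^3$ the action is trivial by (C), and we recover from Theorem \ref{main} the fact, proved in [N4], that $U$ determines all finite order invariants. In general $U$ does not descend to $\A$.

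\begin{dfn}
$\nu(\A)$ is the least $n\geq1$ such that any two stable immersions in $\A$ which agree on all invariants of order at most $n$ agree on all finite order invariants. All coefficient groups are allowed. If there is no such $n$ then $\nu(\A)=\infty$.
\end{dfn}

Thus $\nu=1$ says that all finite order invariants are functions of order one invariants.

Suppose $F$ and $M$ are oriented. A triple point then has a degree in $D/\pi$, defined using the preferred sides. Let $\Theta$ be the number of ordered pairs of triple points, equal or not, having the same degree. Since $\Gamma$ permutes $D/\pi$, this is an invariant on $\A$.

Let $M_F$ be the cover of $M$ corresponding to $i_{0*}\pi_1F$. Call $\A$ \emph{separating} if the lift of $i_0$ to $M_F$ has intersection number zero with every loop. This holds if $i_{0*}\pi_1F$ is finite. It also holds if $i_0$ is homotopic to an embedding, since every loop in $M_F$ is homotopic into the surface and can then be pushed off it.

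\begin{thm}\label{crit}
\begin{enumerate}
\item If $\gamma_*$ is the identity of $\U$ for all $\gamma\in\Gamma$, then $\nu(\A)=1$.
\item If $F,M$ are oriented and $\Gamma$ acts nontrivially on $D/\pi$, then $\Theta$ is an order two invariant which is not a function of order one invariants.
\item If $F,M$ are oriented and $\A$ is separating, then $\nu(\A)=1$ iff $\Gamma$ acts trivially on $D/\pi$.
\end{enumerate}
\end{thm}

For the remaining classes we do not claim a necessary and sufficient condition.

\begin{cor}\label{null}
Let $F,M$ be oriented and let $\A$ consist of null-homotopic immersions.
\begin{enumerate}
\item $\nu(\A)=1$ iff $\pi$ is Abelian and $\tM$ is non-compact.
\item If $M$ is aspherical, then $D=\Z[\pi]$, $\Sigma=\pm\pi$, and $V_n$ is the group of polynomials in $\Pol_n$ invariant under right multiplication of all entries of the symbols by $\pi$.
\end{enumerate}
\end{cor}

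Part (2) completes, in all orders, the classification begun in [N7].

\begin{thm}\label{sphere}
For every regular homotopy class $\A$ of immersions of $F$ into $S^3$,
\[
\nu(\A)=\begin{cases}
1&\text{if $F$ is non-orientable,}\\
3&\text{if $F$ is orientable and not a torus,}\\
\infty&\text{if $F$ is a torus.}
\end{cases}
\]
For orientable $F$, the group $\Gamma$ acts on $\U$ through the powers of the affine map $\tau$ in \eqref{tau} below. Two stable immersions agree on all finite order invariants iff the values of $U$ on their lifts lie in one orbit of $\tau$.
\end{thm}

\section{Proof that the Symbols are Independent}\label{geo}

\begin{lemma}\label{real}
Any finite list of configurations, with arbitrary labels, is realized at distinct points of $M$ by some $\xi\in\tA$ which is stable elsewhere.
\end{lemma}

\begin{proof}
Choose disjoint charts in $M$, with lifts having the prescribed signs $\ep$. For each sheet choose a disc in $F$, all of them disjoint, with a lift to $\hF$ and a side in the prescribed class. Any two immersions of a disc in $\tM$ are regularly homotopic. So we can move each lifted disc onto its sheet, matching the chosen sides. Project to $M$, extend to $F$ by (B), and perturb the rest of $F$ off the centers of the charts.

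It remains to adjust the degrees. Given $a\in\Sigma$ and a lifted center $\hat p$, push a thin finger from a point outside the discs into a side of class $a$. Let its tip pass over $\hat p$ and over no other lift of any center. This changes the degree at $\hat p$ by $-a$ and leaves the rest of the labels unchanged. Such changes generate $L$. A final perturbation away from the centers gives stability elsewhere.
\end{proof}

\begin{lemma}\label{comp}
Let $N\subseteq F$ be a union of disjoint closed discs, possibly empty, and let $F'$ be the closure of $F-N$. Let $h_t$ be a path in $\tA$ which is stationary near $N$, and let $p_1,\dots,p_k\in M$ be distinct points missed by $F'$ at $t=0,1$. Suppose that for a lift $\hat p_s$ of each $p_s$, the crossings of $\hat p_s$ with the part of $\hF$ over $F'$ add up to $0\in L$. Then $h_t$ can be deformed, relative to $N$ and to its ends, so that $F'$ misses all the $p_s$ at all times.
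\end{lemma}

\begin{proof}
Put $M'=M-\{p_1,\dots,p_k\}$. The monomorphisms $TF'\to TM$ fiber over the maps $F'\to M$, and those into $TM'$ are the ones lying over maps into $M'$. By (B) it therefore suffices to deform the map $h:F'\times[0,1]\to M$ into $M'$, relative to the boundary.

Make $h$ transverse to the $p_s$. Each point of $h^{-1}(p_s)$ has exactly one lift which the lifted homotopy $\hat h$ sends to $\hat p_s$, and these lifts are the crossings. By the form of $L$, they can be grouped in pairs with classes $a$ and $-a$. Join the points of a pair by an arc which carries the side entered at the first point to the opposite of the side entered at the second. The local degrees of $\hat h$ at the two ends, compared along this arc, are then opposite. By general position the arc projects to an embedded arc in the interior of $F'\times[0,1]$ meeting no other preimage of any $p_s$. Let $B$ be a thin ball around it.

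The preimage $\tM'$ of $M'$ is the complement of a discrete set in a simply connected 3-manifold. So the Hurewicz map $\pi_3(\tM,\tM')\to H_3(\tM,\tM')$ is an isomorphism. The class of $\hat h|_B$ is given by the sum of the two local degrees, which is zero. Hence $h|_B$ can be deformed into $M'$ relative to $\partial B$. Repeat for the remaining pairs.
\end{proof}

For a list $\bw=(w_1,\dots,w_k)$ of elements of $W$, let $J(\bw)$ be the set of $\xi\in\tA$ having exactly $k$ CEs, numbered and co-oriented, with symbols $w_1,\dots,w_k$, and stable elsewhere. It is nonempty by Lemma \ref{real}.

\begin{prop}\label{conn}
Any $\xi,\eta\in J(\bw)$ are joined by a path in $\tA$ which carries along the $k$ numbered and co-oriented CEs. The path stays in $J(\bw)$ except at finitely many times, when it crosses one further CE transversally.
\end{prop}

\begin{proof}
Composing $\xi$ with isotopies of $M$ and of $F$ gives paths in $J(\bw)$ along which labels are constant. We will change $\xi$ by such paths.

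Using the symmetries of the models and the freedom in lifting, choose lifted charts at the CEs of $\xi$ and $\eta$ so that corresponding labels are equal. Corresponding lifted charts have the same orientation, so they are isotopic in $\tM$. After shrinking the charts, general position lets us choose these isotopies so that their projections are disjoint at each time. Extending to an isotopy of $M$, we may assume the lifted charts coincide. Call their centers $\hat p_s$.

A small disc in a sheet through $\hat p_s$ pulls back under $\hat\xi$ and $\hat\eta$ to two parametrized discs in $\hF$. Their chosen sides lie in the same class of $\Sigma$, so the two parametrized discs are isotopic in $\hF$. Points moving along paths in a surface generically do not collide. So, after shrinking the discs, all these isotopies are induced by one isotopy of $F$. We may therefore assume that $\hat\xi=\hat\eta$ on the discs. Let $N\subseteq F$ be the union of their projections.

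Take any path $h_t$ from $\xi$ to $\eta$ in $\tA$. On each lifted disc it restricts to a loop in $Imm(D^2,\tM)$. This space is equivalent to an $SO(3)$-bundle over $\tM$, so its fundamental group has order at most two and is generated by a full rotation of the disc. That rotation is induced by an isotopy of $F$ supported near the disc. Changing $\xi$ by such isotopies, we may assume all these loops are null-homotopic. By (B), and shrinking $N$ slightly, we can then make $h_t$ stationary near $N$.

The degrees in the labels of $\xi$ and $\eta$ agree, and the sheets through $\hat p_s$ do not move. So the crossings of $\hat p_s$ with the rest of $\hF$ add up to zero. By Lemma \ref{comp} we may assume that $F'$ misses the $p_s$, and hence small balls around them, at all times. Finally, make the path generic outside these balls.
\end{proof}

\section{Proof that $V_n\cong\Pol_n^\Gamma$}\label{cla}

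\begin{lemma}\label{dense}
Fix a finite, possibly empty, list of labeled configurations and a small stable resolution of each. Let $X\subseteq\U$ be the set of values of $U$ on the stable elements obtained by realizing the list as in Lemma \ref{real} and resolving in this way. A polynomial which vanishes on $X$ is zero.
\end{lemma}

\begin{proof}
Let $P\in\Pol_m$, $m\ge0$, vanish on $X$, and let $v_1,\dots,v_m\in W$. Realize the list together with $m$ further CEs having these symbols. Their $2^m$ resolutions show that, for some $x$, the set $X$ contains $x+\sum_{j\in S}v_j$ for all $S\subseteq\{1,\dots,m\}$. So the constant function $\Delta_{v_1}\cdots\Delta_{v_m}P$ is zero, and $P\in\Pol_{m-1}$. By induction $P=0$.
\end{proof}

Let $f$ be an invariant on $\tA$. For $\xi\in J(\bw)$ and $S\subseteq\{1,\dots,k\}$, let $\xi_S$ be the resolution which is positive exactly at the CEs numbered by $S$. Put
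\[
f_\bw(\xi)=\sum_S(-1)^{k-|S|}f(\xi_S),\qquad U(\xi)=U(\xi_\varnothing).
\]
Since $U(\xi_S)=U(\xi)+\sum_{j\in S}w_j$, we have $(P\circ U)_\bw=(\Delta_{w_1}\cdots\Delta_{w_k}P)\circ U$. Hence $P\circ U$ has order at most $n$ whenever $P\in\Pol_n$. The converse is the case $k=0$ of the following.

\begin{prop}\label{poly}
Let $f$ be an invariant on $\tA$ of order at most $n$. For each $\bw$ of length $k\le n+1$ there is $P\in\Pol_{n-k}$ with $f_\bw=P\circ U$ on $J(\bw)$.
\end{prop}

\begin{proof}
We use downward induction on $k$. For $k=n+1$ take $P=0$. Let $k\le n$. For each $v\in W$, the induction hypothesis gives $P_v\in\Pol_{n-k-1}$ with $f_{(\bw,v)}=P_v\circ U$. Define a bijection of $\U\times\G$ by
\[
\sigma_v(x,y)=(x+v,\;y+P_v(x)).
\]
Follow the pair $(U,f_\bw)$ along a path of the kind described in Proposition \ref{conn}. It is constant except when a further CE is crossed. If that CE has symbol $v$, the pair is transformed by $\sigma_v$ or $\sigma_v^{-1}$, according to the direction of crossing.

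We claim that $v\mapsto\sigma_v$ extends to an action of $\U$. Consider one of the closed paths of Lemma \ref{loc}, or the closed path through the four resolutions of two CEs with symbols $v,v'$. It gives a word in the $\sigma_v^{\pm1}$, which in the second case is a commutator. The word acts as $(x,y)\mapsto(x,y+R(x))$, where $R$ is a polynomial, being a signed sum of translates of the $P_v$.

Take any realization of the relevant configurations together with the CEs $\bw$, and perform the closed path locally. The pair $(U,f_\bw)$ returns to its initial value, so $R$ vanishes at the initial value of $U$. By Lemma \ref{dense}, $R=0$. Thus the $\sigma_v$ commute and satisfy (R0)--(R5), which proves the claim.

Define $P$ by $\sigma_x(0,0)=(x,P(x))$ for $x\in\U$. Then $\Delta_vP=P_v$ for all $v\in W$, so $P\in\Pol_{n-k}$. The function $f_\bw-P\circ U$ does not change when a further CE is crossed, so by Proposition \ref{conn} it is constant on $J(\bw)$. Add this constant to $P$.
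\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{poly}, and Lemma \ref{dense} with the empty list, $P\mapsto P\circ U$ is an isomorphism from $\Pol_n$ onto the invariants of order at most $n$ on $\tA$. Such an invariant descends to $\A$ iff, for each $\gamma\in\Gamma$, the polynomial $P(\gamma\cdot x)-P(x)$ vanishes at all values of $U$. By Lemma \ref{dense} this happens iff $P\in\Pol_n^\Gamma$.
\end{proof}

\section{Proof of the Criterion for $\nu=1$}\label{one}

\begin{proof}[Proof of Theorem \ref{crit}]
(1) Here $\Gamma$ acts by translations. So $U$ descends to an order one invariant on $\A$ with values in $\U/c(\Gamma)$, and every invariant polynomial factors through this quotient.

(2) For $l\in D/\pi$, let $n_l(\xi)$ be the number of triple points of degree $l$. Its jump at a CE does not depend on how other CEs are resolved. So $n_l$ has order at most one on $\tA$, and $\Theta=\sum_ln_l^2$ has order at most two.

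Suppose $\gamma l\ne l$. Choose $d\in l$ and $\omega\in\Omega$, and put $v=T(d;\omega,\omega,\omega)$. Crossing $v$ creates two triple points of degree $l$, and crossing $\gamma v$ creates two of degree $\gamma l$. Take $\xi\in J(v,\gamma v,v)$. An order one invariant on $\A$ has the form $P\circ U$ with $P\in\Pol_1^\Gamma$, and then $\Delta_vP$ and $\Delta_{\gamma v}P$ are the same constant. So for $S=\varnothing$ and for $S=\{3\}$, the resolutions $\xi_{S\cup\{1\}}$ and $\xi_{S\cup\{2\}}$ agree on all order one invariants. But
\[
\Theta(\xi_{S\cup\{1\}})-\Theta(\xi_{S\cup\{2\}})=4\big(n_l(\xi_S)-n_{\gamma l}(\xi_S)\big).
\]
The two values of the right side differ by 8, so one of them is nonzero.

(3) By (1) and (2), it suffices to show that if $\gamma$ fixes every element of $D/\pi$ then it fixes every element of $W$.

Use the maximum norm on $L=\Z[\Omega]$. Since $\A$ is separating, one coordinate of $y\mapsto d(\xi_0,y)$ descends to the complement of the lifted surface in $M_F$. This complement has finitely many components, so that coordinate is bounded. As $\pi$ is transitive on $\Omega$, all coordinates have the same oscillation. It follows that each $\pi$-orbit in $D$ is bounded.

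Given $d\in D$ and distinct $\omega_1,\dots,\omega_r\in\Omega$, choose an integer $K$ exceeding $\|\delta d-\gamma d\|$ for all $\delta\in\pi$. By hypothesis some $\delta\in\pi$ agrees with $\gamma$ on $d+K\sum_jj\omega_j$, that is,
\[
K\sum_jj\,(\gamma\omega_j-\delta\omega_j)=\delta d-\gamma d.
\]
The left side is divisible by $K$ and the right side has norm less than $K$, so both vanish. Hence $\gamma d=\delta d$ and $\gamma\omega_j=\delta\omega_j$ for all $j$. Since $\delta$ preserves orientation, $\gamma$ fixes every symbol formed from $d$ and the $\pm\omega_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{null}]
The class $\A$ is separating and $\Omega=\pi$. By (B) we may take $i_0$ inside a small ball $B$.

Suppose $\tM$ is compact, so $\pi$ is finite. Since $\pi_3\tM=H_3\tM$, there is by (B) a loop $\gamma$ which lifts to a map $F\times S^1\to\tM$ of degree one. It translates $D$ by $\pm\sum_{\omega\in\Omega}\omega$. A nonzero translation cannot preserve a finite $\pi$-orbit, so $\nu>1$.

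Suppose $\tM$ is non-compact. There is a unique identification $D=\Z[\pi]$ for which each coordinate of $d(\xi,\cdot)$ vanishes outside a compact set; this is clear for $\xi_0$ and persists along paths. By uniqueness, $\Gamma\times\pi$ acts linearly. The group $\pi$ acts by left multiplication, and $\Gamma$, which commutes with it, acts by right multiplications. All right multiplications occur, by dragging $B$ around loops of $M$.

If $\pi$ is Abelian, the action on $D/\pi$ is therefore trivial. If $\delta\delta'\ne\delta'\delta$, then right multiplication by $\delta'$ moves the left orbit of $2\cdot1+\delta\in\Z[\pi]$. This proves (1).

For (2) it remains to show that $c=0$. The loops which drag $B$ cross no CEs. After composing with one of them, any loop lifts to a loop of immersions of $F$ into the contractible manifold $\tM$. By (B) it is then homotopic to a loop of immersions into $B$. The symbols occurring in $B$ satisfy the relations of the group $\U$ for $\R^3$, so the sum of this loop is zero by (C).
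\end{proof}

\section{Proof of the Classification in $S^3$}\label{sph}

Let $M=S^3$. If $F$ is non-orientable, then $\Sigma$ has one element and $L=\Z/2$. Relations (R2), (R3), (R1) and (R4) show in turn that the symbols of types $T$, $E$, $H$ and $Q$ do not depend on $d$. So $\nu=1$ by Theorem \ref{crit}(1).

From now on $F$ is oriented, of genus $g$. Then $D=\Z$, and $\U$ is the group described in (C). Let $t$ be the automorphism of $\U$ raising all degrees by one, and put $\Lambda=\Z[t,t^{-1}]$. With $u=E(-1;+,+)$ and $\theta=T(0;+,+,-)$ we have
\[
\U=\Lambda u\oplus\Lambda\theta\oplus\T,
\]
and $t$ is the identity on $\T$.

A loop translates $D$ by an integer, its \emph{shift}, which up to sign is the degree of the map $F\times S^1\to S^3$. By (B) every shift occurs. By Lemma \ref{comp} with $N=\varnothing$, a loop of shift zero deforms into $\R^3$, so by (C) it acts trivially on $\U$. Hence $\Gamma$ acts through the powers of one affine map $\tau$, with linear part $t$.

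By [P], as explained in [N5], we may take $i_0$ to be a standard embedding, possibly with a ring added. It has no triple points. Its complement consists of two handlebodies of genus $g$, whose degrees we normalize to be 0 and 1, and possibly a solid torus.

For stable $\xi$, let $\chi_m$ be the Euler characteristic of the set of points of degree $m$, and $n_m$ the number of triple points of degree $m$. Put
\[
\kappa(\xi)=\Big(\sum\chi_mt^m,\ \sum n_mt^m\Big)\in\Lambda^2.
\]
The local computation in [N5] shows that the jump of $\kappa$ at a CE depends only on the symbol. In our notation it gives $\kappa=v\circ U$, where
\[
v(\alpha u+\beta\theta+s)=\big((1-g)(1+t)+\alpha(t^{-1}-t)+\beta(1+t),\ \ 2t^{-1}\beta\big)
\]
for $\alpha,\beta\in\Lambda$ and $s\in\T$. Note that $v(x)=v(y)$ iff $x-y\in\T$. A loop of shift one multiplies $\kappa$ by $t$, so $v(\tau0)=tv(0)$. Solving this equation gives
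\begin{equation}\label{tau}
\tau(\alpha u+\beta\theta+s)=t(\alpha+g-1)u+t\beta\theta+s+s_0
\end{equation}
for some $s_0\in\T$. Consequently $v(\tau x)=tv(x)$ for all $x$.

\begin{lemma}\label{s0}
$s_0\ne0$.
\end{lemma}

\begin{proof}
Counting symbols of type $Q$ mod 2 gives a homomorphism $q:\U\to\Z/2$. A loop of shift $m$ has $m\,q(s_0)$ quadruple points mod 2. We show that $q(s_0)=1$.

First let $e$ be the Clifford torus in $S^3\subseteq\mathbb C^2$, and let $h$ exchange its two circle factors. Exchanging the coordinates of $\mathbb C^2$ is a rotation, so $e$ is isotopic to $e\circ h$. By [P] the two are also regularly homotopic in $\R^3$. By [N2], for a surface of genus $g$ such a regular homotopy has
\[
\operatorname{rank}(h_*-\mathrm{Id})+(g+1)\ep(h)
\]
quadruple points mod 2. Here $h_*$ acts on $H_1(F;\Z/2)$, and $\ep(h)$ is 1 if $h$ reverses orientation and 0 otherwise. In our case this number is odd. So $q(s_0)=1$ for the class of $e$.

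For general $i_0$, move $e$ by an isotopy so that $e$ and $i_0$ meet some closed ball $B'$ in the same single flat disc. Let $B$ be a smaller concentric ball. By (B) there is a generic loop of shift $\pm1$ which moves only a subdisc lying in the interior of $B$, relative to its boundary. Apply it to both $e$ and $i_0$.

Let $Y_2$ and $Y_3$ be the double surface and the triple curve of the trace of this subdisc in $S^3\times S^1$. They are mod 2 cycles relative to $B\times S^1$. Let $Z$ be the mod 2 sum of the images of $e$ and $i_0$, and let $C$ be the double curve of $i_0$. Neither immersion has triple points, so the numbers of quadruple points in the two loops differ mod 2 by
\[
Y_3\cdot(Z\times S^1)+Y_2\cdot(C\times S^1).
\]
Both $Z$ and $C$ are mod 2 cycles in the open ball $S^3-B$, and so bound there. Hence both terms vanish.
\end{proof}

We next show that invariant polynomials separate the orbits of $\tau$, and that degree three suffices when $g\neq1$.

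Write $v(x)=\sum v_mt^m$ with $v_m\in\Z^2$. The following are invariant polynomials of degrees at most two and three:
\[
C_k=\sum_mv_m\otimes v_{m+k},\qquad C_{k,l}=\sum_mv_m\otimes v_{m+k}\otimes v_{m+l}.
\]
(These sums are polynomials because any finite set of arguments involves only finitely many nonzero terms.) They determine $v(x)$ up to a power of $t$, by the classical argument for triple correlations; compare [JK]. Namely, $C_0=0$ iff $v(x)=0$. Otherwise let $m_0$ and $m_0+k$ be the extreme indices with $v_m\ne0$. Then $k$ is the largest index with $C_k\neq0$, and $C_{k,l}=C_k\otimes v_{m_0+l}$ for all $l$.

It remains to treat $x,y$ in different orbits with $v(x)=v(y)$, so that $0\ne x-y\in\T$. Write $s(z)$ for the $\T$-component of $z\in\U$.

If $g\ne1$, the map
\[
\alpha u+\beta\theta+s\longmapsto(\alpha(1),s)\in(\Z\oplus\T)/\langle(g-1,s_0)\rangle
\]
is invariant by \eqref{tau}, has degree one, and is injective on $\T$. So it separates $x$ from $y$, and $\nu\le3$.

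If $g=1$ and $v(x)=0$, then $x,y\in\T$. They are separated by the invariant map $z\mapsto s(z)\in\T/\langle s_0\rangle$.

If $g=1$ and $v(x)\ne0$, let $2^r$ be the largest power of 2 dividing $v(x)$. Let $m_0$ and $m_0+k$ be the extreme indices for which $v_m(x)/2^r$ has an odd coordinate. Choose such coordinates, $\rho$ at $m_0$ and $\rho'$ at $m_0+k$. Put
\[
P(z)=\sum_m\binom{v_m^\rho(z)}{2^r}\binom{v_{m+k}^{\rho'}(z)}{2^r}\big(s(z)+ms_0\big)\in\T.
\]
This is a polynomial, and it is invariant because $v_m(\tau z)=v_{m-1}(z)$ and $2s_0=0$. We have $\binom{2^rj}{2^r}\equiv j \pmod 2$ for every integer $j$. So at $x$ and at $y$ only the term $m=m_0$ survives, and $P(x)-P(y)=x-y\neq0$.

By Theorem \ref{main}, this proves the last assertion of Theorem \ref{sphere}. We turn to the lower bounds for $\nu$.

Put $w=-tu$. By (R0) and (R1), $w=E(2;-,-)$ and $-u=E(1;-,-)$. For each $K\ge1$, the elements $Ku$, $Kw$ and $-Ku$ are values of $U$, as follows. Work near a point of $i_0$ lying between degrees 0 and 1.
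\begin{itemize}
\item Pushing two small bumps through each other on the side of degree 1 creates a lens of degree $-1$ and adds $u$.
\item Doing this on the side of degree 0 adds $w$.
\item Pushing the two faces of a lens of degree $-1$ through each other at an interior point adds $-u$.
\end{itemize}
Each move can be repeated any number of times at different places.

Since $2s_0=0$, we have $\Delta_{s_0}^2=-2\Delta_{s_0}$. So for $P\in\Pol_n$, the polynomial $R=\Delta_{s_0}P$ satisfies
\begin{equation}\label{two}
R\in\Pol_{n-1},\qquad 2^nR=0.
\end{equation}

Let $g\ne1$, and put $a=1-g$ and $K=4|a|$. The first coordinates of $v(Ku)$ and $v(Kw)$ are
\[
(1+t)(Kt^{-1}+a-K)\qquad\text{and}\qquad(1+t)(a-K+Kt).
\]
These do not differ by a power of $t$, so $Ku$ and $Kw$ lie in different orbits.

Let $P\in\Pol_2^\Gamma$, and write $p(j)=P(jw)=p_0+jp_1+\binom j2p_2$. By \eqref{tau}, $\tau(ju)=(a-j)w+s_0$. Hence
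\[
P(ju)=p(a-j)+R((a-j)w).
\]
Taking $j=0$ gives $R(aw)=p(0)-p(a)$, so by \eqref{two}
\[
4ap_1+2a(a-1)p_2=0.
\]
Since $4$ divides $K$, \eqref{two} also gives $R((a-K)w)=R(aw)$. Therefore
\[
P(Kw)-P(Ku)=p(K)-p(0)-p(a-K)+p(a)=2Kp_1+K(a-1)p_2=0.
\]
The two corresponding immersions agree on all invariants of order at most two, but not on all finite order invariants. So $\nu=3$.

Finally let $g=1$. Given $n\geq1$, put $K=2^nn!$. We have $\tau^m(-Ku)=-Kt^mu+ms_0$. By Lemma \ref{s0} this is never equal to $Kw$, so $-Ku$ and $Kw$ lie in different orbits.

Let $P\in\Pol_n^\Gamma$. Since $\tau0=s_0$, we have $R(0)=0$. For $1\le j\le n$ the number $\binom Kj=\frac Kj\binom{K-1}{j-1}$ is divisible by $2^n$. So by \eqref{two},
\[
R(Kw)=\sum_{j=1}^{n-1}\binom Kj\Delta_w^jR(0)=0.
\]
Hence $P(-Ku)=P(\tau(-Ku))=P(Kw+s_0)=P(Kw)$. The two corresponding tori agree on all invariants of order at most $n$, and are distinguished by a finite order invariant. As $n$ is arbitrary, $\nu=\infty$, and Theorem \ref{sphere} is proved. \qed

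\begin{thebibliography}{HK}

\bibitem[H]{H} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem[HK]{HK} C. A. Hobbs and N. P. Kirk, \emph{On the classification and bifurcation of multigerms of maps from surfaces to 3-space}, Math. Scand. 89 (2001), 57--96.

\bibitem[JK]{JK} P. Jaming and M. N. Kolountzakis, \emph{Reconstruction of functions from their triple correlations}, New York J. Math. 9 (2003), 149--164.

\bibitem[N1]{N1} T. Nowik, \emph{Quadruple points of regular homotopies of surfaces in 3-manifolds}, Topology 39 (2000); arXiv:math/9808046.

\bibitem[N2]{N2} T. Nowik, \emph{Automorphisms and embeddings of surfaces and quadruple points of regular homotopies}, J. Differential Geom. 58 (2001), 421--455.

\bibitem[N3]{N3} T. Nowik, \emph{Order one invariants of immersions of surfaces into 3-space}, Math. Ann. 328 (2004); arXiv:math/0103157.

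\bibitem[N4]{N4} T. Nowik, \emph{Higher-order invariants of immersions of surfaces into 3-space}, Pacific J. Math. 223 (2006), 333--347; arXiv:math/0207087.

\bibitem[N5]{N5} T. Nowik, \emph{Formulae for order one invariants of immersions and embeddings of surfaces}, arXiv:math/0305070.

\bibitem[N6]{N6} T. Nowik, \emph{Immersions of non-orientable surfaces}, arXiv:math/0310025.

\bibitem[N7]{N7} T. Nowik, \emph{Immersions of surfaces into aspherical 3-manifolds}, arXiv:math/0510600.

\bibitem[P]{P} U. Pinkall, \emph{Regular homotopy classes of immersed surfaces}, Topology 24 (1985), 421--434.

\bibitem[S]{S} S. Smale, \emph{A classification of immersions of the two-sphere}, Trans. Amer. Math. Soc. 90 (1959), 281--290.

\end{thebibliography}

\end{document}
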